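\documentclass[11pt,envcountsect,oribibl]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdef}{:=}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{Approximating Tverberg Points in Linear Time\\ Without Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Consider a set $P$ of $n$ points in $\R^d$. A \emph{Tverberg point} of
depth $r$ for $P$ is a point that lies in the convex hulls of $r$
disjoint subsets of $P$. Mulzer and Werner~\cite{MW} showed that a
Tverberg point of depth $\lceil n/(4(d+1)^3) \rceil$, together with the
subsets, can be found deterministically in time $d^{O(\log d)} n$. Their
proof recurses on the dimension and lifts solutions from projections
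of~$P$.

We give a short, self-contained proof that needs no projection, no
lifting and no median selection. It starts from Radon's theorem and
applies a single rule for composing algorithms. The same recursion,
combined with a known algorithm for frame scaling, also improves the
running time to $d^{O(1)} n$ on a real RAM with square roots.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The median of a set of numbers is useful because a large part of the
data lies on either side of it. Robust statistics and geometric
divide-and-conquer call for points with a similar property in higher
dimensions, and the usual measure of their quality is the following.

\begin{definition}
For a finite set $P \subseteq \R^d$, the \emph{halfspace depth} of
$c \in \R^d$ is the least number of points of $P$ in a closed halfspace
that contains $c$.
\end{definition}

Every set of $n$ points has a \emph{centerpoint}, a point of halfspace
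depth at least $n/(d+1)$~\cite{Rado}. Clarkson et al.~\cite{CEMST}
showed that halfspace depth $\Omega(n/d^2)$ can be reached in polynomial
time by applying Radon's theorem repeatedly to random points, and both
the speed and the quality have since been improved~\cite{HJ,DP,FD}.
These algorithms may fail, however, and testing whether a point is a
centerpoint is coNP-hard~\cite{Teng}.

It is therefore desirable to obtain a certificate along with the point.
If $c$ lies in the convex hulls of $r$ disjoint subsets of $P$, then
every halfspace that contains $c$ meets each of them. We then say that
$c$ has \emph{Tverberg depth} $r$, or just \emph{depth} $r$. Miller and
Sheehy~\cite{MS} found a point of depth $\lceil n/(2(d+1)^2) \rceil$
deterministically in time $n^{O(\log d)}$. Mulzer and Werner~\cite{MW}
removed the dimension from the exponent of $n$: they achieve depth
$\lceil n/(4(d+1)^3) \rceil$ in time $d^{O(\log d)} n$. To this end,
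they reduce the problem to instances of half the dimension, lift the
solutions back, and repair the loss in depth with the Miller-Sheehy
algorithm.

To our knowledge, this has remained the only proof of their theorem.
Har-Peled and Zhou~\cite{HZ} improve the depth to
$(1-\delta)n/(2(d+1)^2)$ in time $d^{O(\log(d/\delta))} n$, but they call
the Mulzer-Werner algorithm as a subroutine. There are also
approximation algorithms that are polynomial in $d$~\cite{RS,HZ}, and a
recent preprint of Hajiaghayi~\cite{Haj} reaches depth
$\lceil n/(d+1) \rceil$ for rational points in expected time polynomial
in the bit length of the input. All of these polynomial algorithms are
randomized.

Here we show that there is no need to change the dimension at all.
Applying the Miller-Sheehy algorithm to sets of $d^{O(1)}$ points, both
before and after a recursive call, already gives linear running time.

\subsection{Some Background}

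The benchmark for our algorithms is the following classic result, which
we do not use in the proofs.

\begin{thm}[Tverberg~\cite{Tverberg}]
Every set of $n$ points in $\R^d$ has a point of depth
$\lceil n/(d+1) \rceil$.
\end{thm}

We need only the case $n = d+2$, which is Radon's theorem, and
Carath\'eodory's theorem, by which $d+1$ points suffice in any convex
combination (see~\cite{Mat}). Both are proved in Lemma~\ref{lem:basic}.

A \emph{pruned partition} of depth $r$ for $P$ consists of a point $c$
and $r$ disjoint subsets of $P$ with at most $d+1$ points each, where
each subset comes with a convex combination that equals $c$. As
in~\cite{MW}, the subsets need not cover $P$; adding the other points to
any one of them gives a partition in the usual sense. Points may
coincide, in which case we treat the copies as different elements, and
we do not assume general position. Also as in~\cite{MW}, arithmetic
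operations and comparisons on real numbers take unit time. We write
\[
  D \eqdef d+1
\]
throughout, and logarithms have base $2$. For $d = 1$, our bounds
$d^{O(\log d)} n$ and $d^{O(1)} n$ mean $O(n)$.

\subsection{Our Results}

In Section~\ref{sec:simple}, we prove the main theorem of Mulzer and
Werner, using nothing beyond Gaussian elimination.

\begin{thm}\label{thm:main}
Given $n$ points in $\R^d$, a deterministic algorithm finds a Tverberg
point of depth $\lceil n/(4(d+1)^3) \rceil$, with a pruned partition, in
time $d^{O(\log d)} n$.
\end{thm}

In our proof, the factor $d^{O(\log d)}$ comes only from instances with
$d^{O(1)}$ points. Section~\ref{sec:improved}, which is not needed for
Theorem~\ref{thm:main}, solves these instances faster by means of a
result of Dadush and Ramachandran~\cite{DR}.

\begin{thm}\label{thm:poly}
If square roots also take unit time, then the running time in
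Theorem~\ref{thm:main} can be reduced to $d^{O(1)} n$.
\end{thm}

\noindent
Section~\ref{sec:comparison} sets our proof side by side with the
original one.

\section{A Simple Linear-Time Algorithm}\label{sec:simple}

We fix the desired depth and count the points that are needed to reach
it. An \emph{$(a,r)$-algorithm} is a deterministic algorithm that takes
any $a$ points in $\R^d$ and returns a pruned partition of depth $r$.
Since it can ignore extra points, it is also an $(a',r)$-algorithm for
every $a' \geq a$.

\subsection{Two Basic Operations}

We begin with the standard algorithmic forms of the theorems of Radon
and Carath\'eodory.

\begin{lem}\label{lem:basic}
\textup{(i)} There is a $(D+1,2)$-algorithm $R$ with running time
$O(D^3)$.
\textup{(ii)} A convex combination of $m$ points can be rewritten as a
convex combination of at most $D$ of them in time $O(D^3 m)$.
\end{lem}

\begin{proof}
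Given $p_1, \dots, p_{D+1} \in \R^d$, Gaussian elimination finds in time
$O(D^3)$ a nonzero solution $\mu$ of the $D$ equations
$\sum_i \mu_i p_i = 0$, $\sum_i \mu_i = 0$. It has entries of both signs,
and we scale it so that the positive ones sum to $1$. The identity
$\sum_{\mu_i > 0} \mu_i p_i = \sum_{\mu_i < 0} (-\mu_i) p_i$ then
gives~(i).

For (ii), while more than $D$ points are left, take $D+1$ of them, with
coefficients $\lambda_i$, and compute $\mu$ as above. Replace each
$\lambda_i$ by $\lambda_i - \theta\mu_i$, where
$\theta \eqdef \min_{\mu_i > 0} \lambda_i/\mu_i$. The result is a convex
combination with the same value and with a zero coefficient, so we can
drop a point.
\qed\end{proof}

\noindent
The operation in (ii) is called \emph{pruning}.

\subsection{The Composition Argument and a First Algorithm}

If we compute a deep point of a set of deep points, then the depths
multiply. Moreover, an input point that does not appear in the output of
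one run is free for the next run. Both ideas are due to Miller and
Sheehy~\cite{MS}, and Mulzer and Werner~\cite[Section~2.3]{MW}
generalize them in two lemmas. We state them as one rule.

\begin{lem}\label{lem:compose}
Let $A$ be an $(a,r)$-algorithm and $B$ a $(b,s)$-algorithm. Then there
is an
\[
  \bigl(a + (b-1)Dr,\; rs\bigr)\text{-algorithm } B \circ A
\]
that calls $A$ $b$ times, calls $B$ once, and takes $O(D^5 ab)$ further
time.
\end{lem}

\begin{proof}
For $i = 1, \dots, b$, run $A$ on any $a$ of the remaining points. This
gives a point $c_i$ and sets $Q_{i1}, \dots, Q_{ir}$. Remove the points
of these sets from the input. Each run removes at most $Dr$ points, so
at least $a$ points are available for every run, and the $br$ sets
$Q_{ij}$ are pairwise disjoint.

Next, run $B$ on $c_1, \dots, c_b$. This gives a point $c$ and disjoint
sets $I_1, \dots, I_s$ of at most $D$ indices each. The $rs$ sets
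\[
  Z_{jk} \eqdef \bigcup_{i \in I_k} Q_{ij},
  \qquad 1 \leq j \leq r, \quad 1 \leq k \leq s,
\]
are pairwise disjoint and have at most $D^2$ points each. We know $c$ as
a convex combination of the $c_i$ with $i \in I_k$, and each $c_i$ as a
convex combination of $Q_{ij}$. By substitution, we get $c$ as a convex
combination of $Z_{jk}$, which we prune in time $O(D^5)$. As
$rs \leq ab$, and as maintaining the list of remaining points costs
$O(Da)$ per run, the time bound follows.
\qed\end{proof}

\noindent
Composing $R$ with itself recovers the Miller-Sheehy algorithm.

\begin{lem}\label{lem:ms}
For every power of two $r \geq 1$, there is a $(D^2 r, r)$-algorithm
$M_r$ with running time $D^{O(1 + \log r)}$.
\end{lem}

\begin{proof}
Let $M_1$ return one of its input points, and set
$M_{2r} \eqdef R \circ M_r$. By Lemma~\ref{lem:compose}, $M_{2r}$ reaches
depth $2r$ with $D^2 r + D \cdot Dr = 2D^2 r$ points. The running times
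satisfy $t(2r) \leq (D+1)\,t(r) + O(D^8 r)$. Since $D + 1 \geq 3$, this
gives $t(r) = O(D^8 (D+1)^{\log r})$.
\qed\end{proof}

\subsection{Reaching Linear Time}

The algorithm $M_r$ is slow because each doubling of the depth
multiplies the work by $D+1$. We therefore use it only for depths
$D^{O(1)}$. For larger depths, we fix a suitable $K$ and use the
recursion
\begin{equation}\label{eq:rec}
  A_{K^2 s} \eqdef M_K \circ (A_s \circ M_K).
\end{equation}
This multiplies the depth by $K^2$, but it calls $A_s$ only $D^2 K$
times, once for each input point of the outer $M_K$. Thus, for
$K \geq 2D^2$, the depth grows faster than the number of calls. The next
lemma verifies that the number of points stays proportional to the
depth, too. For now, the reader may take $\gamma = D^2$.

\begin{lem}\label{lem:linear}
Let $\gamma \geq D^2$ be an integer, and let $K$ be the power of two with
$2\gamma \leq K < 4\gamma$. Suppose that for every power of two
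$r < K^2$ we have a $(\gamma r, r)$-algorithm $M_r$ with running time at
most $t$. Then, for every power of two $r$, there is a
$(2\gamma D r, r)$-algorithm $A_r$ with running time $\gamma^{O(1)} t r$.
\end{lem}

\begin{proof}
For $r < K^2$, take $A_r \eqdef M_r$. Otherwise, write $r = K^2 s$ and
define $A_r$ by~\eqref{eq:rec}. By induction and
Lemma~\ref{lem:compose}, the algorithm $A_s \circ M_K$ reaches depth
$Ks$, and the number of points it needs is at most
\[
  \gamma K + 2\gamma D s \cdot DK \;\leq\; 3\gamma D^2 K s
  \;\leq\; \gamma D r,
\]
because $K \geq 2D^2 \geq 3D$. By Lemma~\ref{lem:compose} again, $A_r$
reaches depth $K^2 s = r$, and the number of points it needs is at most
\[
  \gamma D r + \gamma K \cdot DKs \;=\; 2\gamma D r.
\]

Let $T(r)$ be the running time of $A_r$. A run of $A_s \circ M_K$ calls
$A_s$ once and $M_K$ $2\gamma D s$ times, so it takes time
$T(s) + \gamma^{O(1)} t s$. The algorithm $A_r$ performs
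$\gamma K \leq K^2/2$ such runs and takes $t + \gamma^{O(1)} r$ further
time. Hence,
\[
  T(r) \leq \frac{K^2}{2}\, T\Bigl(\frac{r}{K^2}\Bigr) + Ctr
\]
for some $C = \gamma^{O(1)}$ that does not depend on $r$. Since
$T(r) \leq t$ for $r < K^2$, induction gives $T(r) \leq 2Ctr$.
\qed\end{proof}

\begin{thm}[Thm.~\ref{thm:main}, restated]
Given $n$ points in $\R^d$, a deterministic algorithm finds a Tverberg
point of depth $\lceil n/(4(d+1)^3) \rceil$, with a pruned partition, in
time $d^{O(\log d)} n$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:linear} with $\gamma = D^2$. Here $K^2 < 16D^4$,
so Lemma~\ref{lem:ms} allows $t = D^{O(\log D)}$. Thus, for every power
of two $r$, we have a $(2D^3 r, r)$-algorithm with running time
$D^{O(\log D)} r$.

If $n \leq 4D^3$, any input point has the required depth. Otherwise, we
take the power of two $r$ with $n/(4D^3) \leq r < n/(2D^3)$. The upper
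bound says that there are enough points to run the algorithm, and the
lower bound implies $r \geq \lceil n/(4D^3) \rceil$. Surplus sets can be
discarded.
\qed\end{proof}

\section{A Polynomial Running Time}\label{sec:improved}

Lemma~\ref{lem:linear} works with any algorithm for small instances. As
an application, we now replace Lemma~\ref{lem:ms} by a polynomial
algorithm. In this section only, square roots take unit time.

\subsection{A Faster Algorithm for Small Instances}

We scale the points into \emph{radial isotropic position}~\cite{Forster},
a tool that Cherapanamjeri~\cite{Cher} has used in a randomized
algorithm for approximate centerpoints. The following is the case of
uniform marginals in the main result of Dadush and
Ramachandran~\cite[Section~2]{DR}.

\begin{thm}[Frame scaling~\cite{DR}]\label{thm:scaling}
Let $v_1, \dots, v_m$ span $\R^k$, and let $0 < \eps < 1$. In time
polynomial in $m$ and $\log(1/\eps)$, a deterministic algorithm finds
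either
\begin{enumerate}
\item[\textup{(a)}] a set $J \subseteq \{1, \dots, m\}$ such that the
  $v_j$ with $j \in J$ have rank less than $|J|k/m$; or
\item[\textup{(b)}] numbers $z_1, \dots, z_m > 0$ such that
  $\bigl| z_i v_i^{T} \bigl(\sum_j z_j v_j v_j^{T}\bigr)^{-1} v_i
  - k/m \bigr| \leq \eps$ for all $i$.
\end{enumerate}
\end{thm}

In case (a) we pass to a subspace, as is usual in this setting (see,
e.g.,~\cite{DTK}). In case (b) we obtain a deep point, and we remove
simplices around it one at a time, as Rolnick and Sober\'on~\cite{RS}
do. The scaling lets us find each simplex without linear programming.

\begin{lem}\label{lem:small}
For every integer $r \geq 1$, there is a $(2D^2 r, r)$-algorithm with
running time $(Dr)^{O(1)}$.
\end{lem}

\begin{proof}
Let $P$ be the input. For $Q \subseteq P$, let $\rk(Q)$ be the rank of
the vectors $(p,1) \in \R^D$ with $p \in Q$. We maintain a nonempty set
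$Q$ with $\rk(Q)/|Q| \leq 1/(2Dr)$, starting with $Q = P$. For
$p \in Q$, let $v_p$ be the coordinate vector of $(p,1)$ in a basis for
the span of these vectors. Apply Theorem~\ref{thm:scaling} to the $v_p$,
with $\eps = 1/(2Dr^2)$. In case~(a), we get a nonempty proper subset of
$Q$ with a smaller ratio of rank to size, and we repeat with this subset.
Thus, case~(b) occurs within $|P|$ rounds.

Now compute a Cholesky factorization
$\sum_{p \in Q} z_p v_p v_p^{T} = LL^{T}$, and set
$w_p \eqdef \sqrt{z_p}$ and $u_p \eqdef w_p L^{-1} v_p$. Then
\[
  \sum_{p \in Q} u_p u_p^{T} = I
  \qquad\text{and}\qquad
  \|u_p\|^2 \leq \ell \eqdef \frac{r+1}{2Dr^2}
  \quad\text{for all } p \in Q.
\]
Let $c \eqdef \sum_{p \in Q} w_p p \big/ \sum_{p \in Q} w_p$. We claim
that, given any $S \subseteq Q$ with $|S| \leq (r-1)D$, we can write $c$
as a convex combination of $Q \setminus S$ in polynomial time. The lemma
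follows from this: starting with $S = \emptyset$, we find such a
combination, prune it, add its points to $S$, and repeat until we have
$r$ sets.

To prove the claim, note that $|S|\ell < 1/2$. Hence, all eigenvalues of
\[
  G \eqdef \sum_{p \in Q \setminus S} u_p u_p^{T}
  = I - \sum_{p \in S} u_p u_p^{T}
\]
exceed $1/2$, and $y \eqdef G^{-1} \sum_{p \in S} u_p$ has norm at most
$2|S|\sqrt{\ell}$. The numbers $\lambda_p \eqdef 1 + u_p^{T} y$ therefore
satisfy $\lambda_p \geq 1 - 2|S|\ell > 0$, and
\[
  \sum_{p \in Q \setminus S} \lambda_p u_p
  = \sum_{p \in Q \setminus S} u_p + Gy = \sum_{p \in Q} u_p.
\]
In the original coordinates, this reads
$\sum_{p \in Q \setminus S} \lambda_p w_p (p,1)
= \sum_{p \in Q} w_p (p,1)$. Dividing by the last coordinate gives the
desired convex combination.
\qed\end{proof}

\subsection{The Resulting Algorithm}

The new subroutine needs twice as many points as the old one. Two Radon
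steps make up for this.

\begin{thm}[Thm.~\ref{thm:poly}, restated]
If square roots also take unit time, then the running time in
Theorem~\ref{thm:main} can be reduced to $d^{O(1)} n$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:small}, we can apply Lemma~\ref{lem:linear} with
$\gamma = 2D^2$ and $t = D^{O(1)}$. For every power of two $s$, this
gives a $(4D^3 s, s)$-algorithm $A_s$ with running time $D^{O(1)} s$. By
Lemma~\ref{lem:compose}, the algorithm $R \circ (R \circ A_s)$ reaches
depth $r = 4s$ with $4D^3 s + D^2 s + 2D^2 s \leq 2D^3 r$ points, in time
$D^{O(1)} r$. For $r \leq 2$, we use Lemma~\ref{lem:ms}. Thus, we have a
$(2D^3 r, r)$-algorithm with running time $D^{O(1)} r$ for every power of
two $r$, and we choose $r$ as in the proof of Theorem~\ref{thm:main}.
\qed\end{proof}

\section{Comparison to Mulzer-Werner}\label{sec:comparison}

The original proof of Theorem~\ref{thm:main} has two parts. The first
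consists of pruning, a lemma that collects deep points, a lemma that
combines them, and the Miller-Sheehy algorithm, which is cited. Our
Lemmas~\ref{lem:basic}--\ref{lem:ms} are a condensed form of this part,
now including a proof for the Miller-Sheehy algorithm, and we claim no
new idea in them. Working with a prescribed depth that is a power of two
confines all rounding to the last step.

The second part is responsible for the linear running time. It consists
of linear-time median selection for $d = 1$, a lemma that lifts a
Tverberg point of a projection to a Tverberg flat, a lemma that uses
such flats to reduce the dimension, and an induction on $d$ that calls
on the first part at every level. All of this is replaced by the
recursion~\eqref{eq:rec}, which is in the spirit of the median of
medians~\cite{BFPRT} and needs no tool outside the first part.

The two proofs also differ in where the factor $d^{O(\log d)}$ arises.
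In~\cite{MW}, each of the $\log d$ levels of the recursion multiplies the
running time by $d^{O(1)}$, so a faster algorithm for small instances
would not remove this factor. In Lemma~\ref{lem:linear}, the overhead is
polynomial in total, which is what makes Theorem~\ref{thm:poly}
possible. The table lists the deterministic bounds, without rounding.

\begin{center}
\begin{tabular}{| l | c | c | l |} \hline
  \textbf{Algorithm} & \textbf{Running time} & \textbf{Depth}
  & \textbf{Builds on} \\ \hline
  Miller-Sheehy~\cite{MS} & $n^{O(\log d)}$ & $n/(2D^2)$
  & Radon, pruning \\ \hline
  Mulzer-Werner~\cite{MW} & $d^{O(\log d)} n$ & $n/(4D^3)$
  & \cite{MS}, selection, lifting \\ \hline
  Har-Peled and Zhou~\cite{HZ} & $d^{O(\log(d/\delta))} n$
  & $(1-\delta)n/(2D^2)$ & \cite{MS}, \cite{MW} \\ \hline
  Theorem~\ref{thm:main} & $d^{O(\log d)} n$ & $n/(4D^3)$
  & Radon, pruning \\ \hline
  Theorem~\ref{thm:poly} & $d^{O(1)} n$ & $n/(4D^3)$
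  & also \cite{DR}, square roots \\ \hline
\end{tabular}
\end{center}

Lifting remains useful in low dimensions. Mulzer and Werner also use it
to reach depth $\lceil n/2^d \rceil$ in time $d^{O(1)} n$, which for
small $d$ is better than what our recursion gives.

\section{Conclusion and Open Problems}\label{sec:outlook}

We have seen that one composition rule, applied to Radon's theorem,
yields both the Miller-Sheehy algorithm and the theorem of Mulzer and
Werner. Mulzer and Werner asked for an approximation algorithm that is
polynomial in $n$ and $d$. Theorem~\ref{thm:poly} provides a
deterministic one, on a real RAM with square roots.

It would be interesting to avoid frame scaling and square roots in that
result. By Lemma~\ref{lem:linear}, it suffices to do so for sets of
$d^{O(1)}$ points. We also do not know whether depth $\Omega(n/d^2)$,
which Lemma~\ref{lem:small} reaches in polynomial time, can be reached
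deterministically in time $d^{O(1)} n$. Finally, our bounds, like those
of~\cite{MW}, count operations on real numbers, and we make no claim
about the bit length of the intermediate results.

\end{document}
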